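\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Outrunning the cops on an unfolded grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balister, Bollob\'as, Narayanan and Shaw proved that it takes
$\exp(\Omega(\log n/\log\log n))$ cops to catch a sufficiently fast robber on
the $n\times n$ grid, and Gillott raised this to $\Omega(n^{0.03})$ for a
robber of speed two. We give a short, self-contained proof that a robber of
speed two can only be caught by $n^{1/9}$ or more cops when $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

In the game of \emph{Cops and Robbers}, due to Nowakowski and Winkler~\cite{NW}
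and to Quilliot~\cite{Q}, a team of cops chases a robber around a graph, with
everyone in full view. The cops choose their starting vertices, and then the
robber chooses his. In each round, every cop first moves along at most one edge,
and then the robber moves. Cops may share a vertex, and they win if one of them
ever occupies the robber's vertex. For background on the game, and on Meyniel's
conjecture about the number of cops required in general, see~\cite{BB}.

This note concerns the version studied by Fomin, Golovach, Kratochv\'{\i}l, Nisse
and Suchan~\cite{FGKNS}, in which the robber has \emph{speed} $R$: his move is a
walk with at most $R$ edges that avoids the cops. Let $f_R(n)$ be the least
number of cops that can catch such a robber on the $n\times n$ grid. While
$f_1(n)=2$ for $n\ge2$ (see~\cite{MM}), Nisse and Suchan~\cite{NS} found that
$f_2(n)=\Omega(\sqrt{\log n})$. The main theorem of Balister, Bollob\'as,
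Narayanan and Shaw~\cite{BBNS} states that, for some $R$ (they take $10^{25}$),
some $c_R>0$ and all large $n$,
\begin{equation}\label{e:old}
f_R(n)\ge\exp\left(\frac{c_R\log n}{\log\log n}\right).
\end{equation}
Gillott~\cite{G} later showed that $f_2(n)=\Omega(n^{0.03})$. Our purpose is to
give a simpler proof of these bounds, in the following stronger form.

\begin{theorem}\label{t:main}
For every $R\ge2$ and all sufficiently large $n$, we have
\[
f_R(n)\ge n^{1/9}.
\]
\end{theorem}

The constants below are chosen for easy arithmetic, and the exponent has not been
optimised.

Both~\cite{BBNS} and~\cite{G} must steer the robber as well as protect him, since
he has to stay on the board. In~\cite{BBNS}, he is routed recursively between
landing zones in nested cells, with detours for each kind of crossing.
In~\cite{G}, he first learns to run along a tunnel, tracking the cops in a
sequence of windows ahead of him and marking those he has responded to. One must
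check that his manoeuvres keep him inside the tunnel, and then adapt the strategy
to a circuit of the grid. We remove the need to steer by unfolding the grid onto
the plane, where it does not matter where the robber ends up. What remains is a
single induction whose step rests on one double count.

Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and
Section~\ref{s:end} contains some closing remarks.

\section{Proof of the main result}\label{s:proof}

Several ingredients come from earlier work. Keeping fewer than $2^j$ cops near
the robber at the $j$th scale is the notion of safety used in~\cite{BBNS}, which
in turn draws on work of Bollob\'as and Leader~\cite{BL} and Kutz~\cite{K} on the
angel problem. Running forwards and veering away from the majority of an
approaching group, with priority given to smaller scales, is Gillott's
idea~\cite[Theorem~3.3]{G}, and our strategy is a pared-down form of his.
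Unfolding by reflections is a classical device from billiards, and
Gillott~\cite[Theorem~1.3]{G} uses reflections to compare the grid with the torus
in a different game. What we add is the use of unfolding to dispense with
steering, and the short analysis that this permits. No result from these papers
is assumed.

Here is the plan. On $\Z^2$, the robber only ever runs east or north, so he passes
each cop just once. When $2^j$ cops come close at the $j$th scale, an alarm rings
and he heads away from most of the nearby cops, except while an alarm is ringing
at a smaller scale. Since each cop is passed just once, these interruptions are
too rare to spoil the manoeuvre.

We turn to the details. Distances are graph distances, and \emph{time $t$} is the
moment when $t$ rounds have been completed. For $j\ge0$, put
\[
L_j=200^{\,j+1},
\]
and let $d_j(t)$ be the distance at time $t$ from the robber to his $2^j$th
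nearest cop (or $\infty$ if there is no such cop). Thus $d_j(t)\ge r$ means that
fewer than $2^j$ cops are at distance less than $r$ from him.

\begin{lemma}\label{l:main}
Let $k\ge1$, and consider the game on $\Z^2$ with a possibly infinite set of
cops. Suppose that
\begin{enumerate}[\upshape(a)]
\item at time $0$, all cops are at distance at least $L_{k-1}$ from the robber,
and
\item at all times, each vertex has fewer than $2^k$ cops at distance less than
$L_k/20$ from it.
\end{enumerate}
Then a robber of speed $2$ can ensure that $d_j(t)\ge L_j/20$ for all $t\ge0$ and
all $0\le j\le k$.
\end{lemma}

In proving the lemma, we ignore captures and let the robber run through cops, so
that play continues forever. This is harmless: by the case $j=0$, every round
begins with all cops at distance at least $10$ from the robber, so none of them
can catch or block him in that round.

\begin{proof}[Proof of Lemma~\ref{l:main}]
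In each round, the robber will take either two steps east or two steps north.
Given a cop, write $(x,y)$ for the position of the robber minus the position of
that cop, so that their distance is $|x|+|y|$. We note three facts.
\begin{enumerate}[(i)]
\item In each round, the distance changes by at most $3$.
\item In each round, $x+y$ increases by at least $1$. Hence, for any positive
integer $r$, the distance is less than $r$ at fewer than $2r$ times.
\item The quantity $x-y$ increases by at least $1$ in a round when the robber
goes east, and decreases by at most $3$ in any other round.
\end{enumerate}

Now we give the strategy. For $0\le j<k$, a \emph{$j$-alarm} is a maximal
interval of times $t$ at which $d_j(t)<L_j$. At the first time of a $j$-alarm,
the robber looks at the set $S$ of cops at distance less than $10L_j$ from him,
and fixes the \emph{direction} of this alarm: it is east if at least half of the
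cops in $S$ have $x\ge y$, and north otherwise. In the round following time $t$,
he moves in the direction of the alarm with the smallest $j$ among those
containing $t$. If there is no such alarm, he goes east.

We prove that $d_j(t)\ge L_j/20$ for all $t$ by downward induction on $j$, the
case $j=k$ being given by~(b). Let $j<k$ and write $L=L_j$. Outside $j$-alarms we
have $d_j(t)\ge L$, so consider a $j$-alarm, with first time $s$ and associated
set $S$. By~(a) we have $s\ge1$, so $d_j(s-1)\ge L$, and~(i) gives
\begin{equation}\label{e:early}
d_j(s+T)\ge L-3(T+1)\qquad\text{for all }T\ge0.
\end{equation}
Since $10L=L_{j+1}/20$, the induction hypothesis gives $|S|<2^{j+1}$. By~(i),
the cops outside $S$ stay at distance at least $10L-6L>L$ from the robber
throughout the period $[s,s+2L]$.

Let us count the interruptions in this period. If $i<j$, then at each time of the
period that lies in an $i$-alarm, at least $2^i$ cops of $S$ are at distance less
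than $L_i$ from the robber. By~(ii), each cop is this close at fewer than $2L_i$
times. So the number of times in the period that lie in an $i$-alarm for some
$i<j$ is at most
\[
\sum_{i<j}\frac{2^{j+1}\cdot 2L_i}{2^i}
=4L\sum_{i<j}100^{\,i-j}<\frac{4L}{99}<\frac{L}{24}.
\]

By the symmetry between the coordinates, we may assume that the direction of our
alarm is east, and that at least half of the cops in $S$ have $x-y\ge0$ at time
$s$. Suppose that $s+T$ lies in the alarm, where $0\le T\le2L$. The robber goes
east in all but at most $L/24$ of the $T$ rounds following time $s$. By~(iii),
each of the cops just mentioned therefore has $x-y\ge T-4L/24$ at time $s+T$, and
so is at distance at least $T-L/6$. The remaining cops of $S$ number at most
$|S|/2<2^j$, whence
\begin{equation}\label{e:late}
d_j(s+T)\ge\min\{L,\;T-L/6\}.
\end{equation}
For $T=2L$ this would say that $d_j(s+T)\ge L$, which is impossible during the
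alarm. So the alarm ends before time $s+2L$, and~\eqref{e:late} holds at every
time $s+T$ in it. If $T\ge L/4$, then~\eqref{e:late} gives $d_j(s+T)\ge L/12$.
Otherwise $T+1\le L/4$, and~\eqref{e:early} gives $d_j(s+T)\ge L/4$. Both bounds
exceed $L/20$, which completes the induction.
\end{proof}

It remains to fold the plane onto the grid.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that if $k\ge5$ and $n\ge400^k$, then a robber of speed $2$ can evade any
$m<2^{k-2}$ cops. Taking $k=\lfloor\log_{400}n\rfloor$ then gives
$f_R(n)\ge2^{k-2}\ge n^{1/9}$ for all $R\ge2$ and all large $n$, because
$400<2^9$.

Tile $\Z^2$ with copies of the grid $\{1,\dots,n\}^2$, so that tiles sharing a
side are mirror images of each other, and let $\pi$ send each vertex to the
vertex of the grid of which it is a copy. Explicitly, $\pi$ applies to each
coordinate the $2n$-periodic map that sends both $a$ and $1-a$ to $a$ for
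$1\le a\le n$. Adjacent vertices are sent to adjacent or equal vertices, so $\pi$
does not increase distances. Each cop has one \emph{image} in every tile, and
these images move like cops on $\Z^2$. We check that Lemma~\ref{l:main} applies
to them.

Each cop starts at distance less than $L_{k-1}=200^k$ from fewer than
$2\cdot200^k$ columns of the grid, and $2m\cdot200^k<n$. So the robber can start
at a vertex at distance at least $L_{k-1}$ from every cop, and hence from every
image. This gives~(a). Next, $L_k/20=10\cdot200^k\le n/2$, so the vertices at
distance less than $L_k/20$ from a given vertex lie in at most four tiles. These
tiles contain at most $4m<2^k$ images, which gives~(b).

The robber now imagines playing the strategy of Lemma~\ref{l:main} against the
images, and follows the projection under $\pi$ of his imaginary route. Each of
his moves is then a walk with at most two edges. A cop at $\pi(v)$ has an image
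at $v$, and the imaginary robber never meets an image, so the real robber is
never blocked or caught.
\end{proof}

\section{Conclusion}\label{s:end}

Theorem~\ref{t:main} contains~\eqref{e:old} for every $R\ge2$, but it leaves the
order of growth of $f_R(n)$ undetermined. For speed two, Gillott~\cite{G} proved
the upper bound $f_2(n)=O(n^{0.999})$. For large $R$, it is conjectured
in~\cite{BBNS} that $f_R(n)=n^{1-o(1)}$. Our robber never uses more than two steps
in a round, and it would be interesting to know how much a strategy of this kind
can gain from a higher speed.

\end{document}
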